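# A short proof of the tri-separation decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin and Kurkofka proved that the totally-nested nontrivial tri-separations of a 3-connected graph decompose it into quasi 4-connected graphs, wheels and thickened $K_{3,m}$'s. We give a short, self-contained proof, for finite and infinite graphs. It does not use Tutte's decomposition of 2-connected graphs, and it recognises a wheel by counting degrees, without determining the tri-separations that bound it.

## Introduction

Tutte [9] showed that every 2-connected graph is built, in a canonical tree-like way, from 3-connected graphs, cycles and $K_2$'s. Cunningham and Edmonds [3] observed that one obtains these pieces by cutting along the 2-separations that no other 2-separation crosses. For 3-separations this recipe fails, since a graph may have many large pieces although all its 3-separations are crossed. Carmesin and Kurkofka [2] rescued the recipe by admitting edges into separators. Their theorem is easy to state, but its proof is long. The purpose of this paper is to give a short one.

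Graphs are simple and may be infinite. Let $G$ be a graph with vertex set $V$. A pair $(A,B)$ with $A\cup B=V$ is a *mixed-separation* if its *interiors* $A^\circ:=A\setminus B$ and $B^\circ:=B\setminus A$ are nonempty. Its *separator* $S(A,B)$ consists of the vertices in $A\cap B$ and the edges between $A^\circ$ and $B^\circ$, and its *order* is $|S(A,B)|$. A *mixed $k$-separation* is one of order $k$. We omit the word "mixed" if the separator contains no edge. A mixed 3-separation $(A,B)$ is *nontrivial* if $G[A]$ and $G[B]$ each contain a cycle.

**Definition (Tri-separation).** A mixed 3-separation $(A,B)$ is a *tri-separation* if each vertex of $A\cap B$ has at least two neighbours in $A$ and at least two in $B$.

For $s=(A,B)$ put $s^*:=(B,A)$. We write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$; equivalently, if $A\subseteq C$ and $A^\circ\subseteq C^\circ$. Two mixed-separations $r,s$ are *nested* if $r$ is comparable with $s$ or with $s^*$, and otherwise they *cross*. A tri-separation is *totally nested* if no tri-separation crosses it. Let $N(G)$ be the set of totally-nested nontrivial tri-separations of $G$.

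A 3-connected graph on at least five vertices is *quasi 4-connected* if each of its 3-separations has a side with at most four vertices. A *thickened $K_{3,m}$*, for a cardinal $m\ge0$, consists of a triangle and $m$ further vertices whose neighbourhood is this triangle. Torsos and mixed-tree-decompositions are recalled in Sections 4 and 8.

**Theorem 1** (Carmesin and Kurkofka [2]). *For every 3-connected graph $G$, the set $N(G)$ determines a unique mixed-tree-decomposition of $G$. Every torso $\tau$ of this decomposition is a minor of $G$, and one of the following holds:*

1. *$\tau$ is quasi 4-connected;*
2. *$\tau$ is a wheel;*
3. *$\tau$ is a thickened $K_{3,m}$, or $G=K_{3,m}$, for some $m$.*

We use no result of [2]. We assume only Menger's theorem, the block structure of connected graphs [4], and a theorem of Dunwoody [5] that serves to draw $N(G)$ as a tree.

### Related work

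To our knowledge, the proof in [2] is the only previous proof of Theorem 1, and ours owes much to it. The three-way case distinction, the core statement of the Crossing Lemma, the separations $s_K$ and $s_X$ of Sections 5 and 6, the idea of deducing total nestedness from connectivity, and the lifting of separations through a subdivision all come from [2]. So do several of the routine lemmas. Splitting the two sides of a 2-separation into chains of blocks is classical, and is used in [2] to reprove Tutte's theorem. Section 1 explains what is different here.

Quasi 4-connectivity was used by Grohe [6] for a non-canonical decomposition. Cyclic arrangements of 3-separations appear in the matroid flowers of Oxley, Semple and Whittle [8]. Kurkofka and Planken [7] decompose 4-connected graphs and deduce a different canonical decomposition of 3-connected graphs; the extremal choice in our Section 7 produces one of their *strict* tri-separations. Bourneuf, Carmesin, Kurkofka and Planken [1] obtain an approximate decomposition for every connectivity.

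### Organisation of the paper

After an overview in Section 1, we collect basic facts in Section 2 and prove the Crossing Lemma in Section 3. Section 4 states a refinement of Theorem 1, whose three parts are proved in Sections 5–7. Section 8 deduces Theorem 1. Section 9 contains two supplements that are not needed for it.

## 1. Overview of the proof

If no suitable tri-separation cuts through a torso $\tau$, then $\tau$ is quasi 4-connected or has at most four vertices. If one does, it is crossed. Then either its separator leaves at least four components, which leads to a thickened $K_{3,m}$, or the two crossing separators share exactly one vertex $v$. In the latter case $G-v$ is a cyclic necklace of edges and 2-connected *beads*, and we must show that $\tau$ is a wheel or a triangle. Our proof departs from [2] in three places.

**We do not determine the boundary of the wheel.** In [2], all the tri-separations that cut through the necklace are analysed, in order to list those that bound $\tau$. We only show that each 2-connected bead is cut off by *some* tri-separation bounding $\tau$. This already forces $\tau-v$ to have maximum degree at most two.

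**One argument handles all beads.** In [2], the necklace is obtained from Tutte's theorem. Total nestedness at a bead is then verified by constructing paths for five patterns of neighbouring beads, with further arguments for short necklaces. We read the necklace off the blocks of the two sides, and replace the case analysis by Lemma 6.5. Its proof locates a hypothetical separating element in the last bead and then bypasses it through the first two.

**Lifting needs no bookkeeping.** When we turn a separation of $\tau$ into a tri-separation of $G$, we only enlarge its interiors. Nestedness with $N(G)$ is then automatic and need not be tracked.

## 2. Properties of tri-separations

From now on, $G$ is 3-connected and $N:=N(G)$. An *element* of a graph is a vertex or an edge. A set $Z$ of elements *cuts off* a vertex set $W$ disjoint from $Z$ if every edge leaving $W$ lies in $Z$ or has an end in $Z$. By Menger's theorem, any two vertices of $G$ are joined by three internally disjoint paths. This gives (a) below, and (b) follows from (a).

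**Fact 2.1.**

(a) *If a set $Z$ of at most two elements cuts off $W$, and some vertex lies outside $W\cup Z$, then $W=\emptyset$. In particular, mixed-separations of $G$ have order at least three.*

(b) *If $(A,B)$ is a mixed 3-separation, then each component of $G[A^\circ]$ or $G[B^\circ]$ contains a neighbour of every vertex in $S(A,B)$ and an end of every edge in $S(A,B)$. In particular, if $S(A,B)$ contains an edge, then $G[A^\circ]$ and $G[B^\circ]$ are connected.* ∎

**Lemma 2.2.** *Let $(A,B)$ be a mixed 3-separation.*

(a) *If $(A,B)$ is nontrivial, then no two edges in $S(A,B)$ share an end.*

(b) *If $(A,B)$ is a tri-separation with $|A|,|B|\ge2$, then it is nontrivial.*

*Proof.* (a) Suppose that two of the edges share an end $x\in A^\circ$, say, and let $z$ be the third element of the separator. Then $\{x,z\}$ cuts off $A\setminus\{x,z\}$. So $|A|\le2$, and $G[A]$ has no cycle.

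(b) By symmetry it suffices to find a cycle in $G[A]$. If $A^\circ$ contains two vertices, join them by three internally disjoint paths. A path that leaves $G[A]$ uses two elements of the separator, so two of the paths form a cycle in $G[A]$. If $A^\circ=\{x\}$, then there is a vertex $u\in A\cap B$, and $u$ has a neighbour $u'\in A\cap B$. By Fact 2.1(b), $xuu'$ is a triangle. ∎

Let $(A,B)$ be a nontrivial mixed 3-separation and $z\in S(A,B)$. We put $z_A:=z$ if $z$ is a vertex, and otherwise let $z_A$ be the end of $z$ in $A^\circ$. By Lemma 2.2(a) this gives three distinct vertices, the *$A$-terminals*. Every path from $A$ to $B^\circ$ reaches an $A$-terminal before it leaves $G[A]$. The *$B$-terminals* $z_B$ are defined likewise.

A tri-separation $(A,B)$ is *strong* if all vertices in $A\cap B$ have degree at least four. It is *half-connected* if $G[A^\circ]$ or $G[B^\circ]$ is connected.

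## 3. Crossing tri-separations

The following lemma will produce the necklace. It will also be our only test for total nestedness.

**Lemma 3.1 (Crossing Lemma).** *Let $(A,B)$ be a strong, half-connected, nontrivial tri-separation that is crossed by a tri-separation $(C,D)$. Then there are a vertex $v$, called the centre, and four distinct elements $a,b,c,d$ with $S(A,B)=\{v,a,b\}$ and $S(C,D)=\{v,c,d\}$ such that:*

- **(X1)** *$c$ is an element of $G[A]-v$ that lies on all its $a_A$–$b_A$ paths, and $d$ is an element of $G[B]-v$ that lies on all its $a_B$–$b_B$ paths;*
- **(X2)** *neither $a,b$ nor $c,d$ is a pair of adjacent vertices;*
- **(X3)** *if $c\in\{a_A,b_A\}$ then $c$ is adjacent to $v$, and if $d\in\{a_B,b_B\}$ then $d$ is adjacent to $v$.*

*Proof.* Put $S:=S(A,B)$ and $S':=S(C,D)$. If $S=S'$, then all four interiors are unions of components of $G-S$. One of $A^\circ,B^\circ$ is a single component, so it lies in $C^\circ$ or $D^\circ$, and the tri-separations are nested. Hence $S\ne S'$.

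The *link* $L_A$ consists of those elements of $S'\setminus S$ that are vertices in $A^\circ$ or edges with an end in $A^\circ$. Define $L_B\subseteq S'\setminus S$ and $L_C,L_D\subseteq S\setminus S'$ analogously. The four links are disjoint. Any other element of $S'\setminus S$ is an edge with both ends in $A\cap B$, and any other element of $S\setminus S'$ is an edge with both ends in $C\cap D$. We call such edges *jumping*.

The set $A^\circ\cap C^\circ$ is the *$AC$-corner*. The next two statements, and (3) below, hold symmetrically for all four corners and both of their links.

**(1)** *The $AC$-corner is cut off by $L_A\cup L_C$ together with the vertices in $S\cap S'$ and those edges in $S\cap S'$ that have an end in this corner.*

Indeed, let $xy$ be an edge with $x$ in the corner and $y\notin A^\circ$, say. If $y\in B^\circ$, then $xy\in S$, so $xy$ lies in $S\cap S'$ or in $L_C$. If $y\in A\cap B$, then $y\in L_C$, or $y\in S\cap S'$, or $y\in D^\circ$; in the last case $xy\in L_A$.

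**(2)** *If the $AC$-corner is empty, then a vertex in $L_A$ has at most $|L_C|$ neighbours in $C^\circ$.*

Indeed, such a neighbour $y$ lies outside $A^\circ$, so $y$ or the edge to $y$ belongs to $L_C$.

**Claim 3.1.1.** *No link is empty.*

Suppose that $L_C=\emptyset$, say. Then $S$ contains no vertex of $C^\circ$ and no edge of $G[C]$ with an end in $C^\circ$. Pick $z\in S'\setminus S$. If $z$ is an edge, then $G[C^\circ]$ is connected. If $z$ is a vertex, then it has a neighbour in every component of $G[C^\circ]$. As every vertex of $C\cap D$ has a neighbour in $C^\circ$, in both cases $C\setminus S$ lies in a single component of $G-S$, say within $A^\circ$. Then $(C,D)\le(A,B)$, a contradiction. ◊

**Claim 3.1.2.** *There are no jumping edges.*

Suppose that $S'$ contains a jumping edge. By Claim 3.1.1, $|L_A|=|L_B|=1$ and $S\cap S'=\emptyset$. The ends of the edge lie in $L_C$ and $L_D$, and one of these links, say $L_C$, contains nothing else. By (1) and Fact 2.1(a), both corners in $C^\circ$ are empty. So $C^\circ$ consists of a single vertex, which lies in $S$. This vertex has degree at most $|S'|=3$, although $(A,B)$ is strong.

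Now suppose that $S$ contains a jumping edge. The same argument shows that $|L_C|=|L_D|=1$ and that $A^\circ$, say, is a single vertex. As $G[A]$ contains a cycle, the elements of $L_C$ and $L_D$ are adjacent vertices. The edge between them is a jumping edge in $S'$, which we have just excluded. ◊

**(3)** *If the $AC$-corner is empty and $|L_A|=|L_C|=1$, then any vertex in $L_A$ is adjacent to a vertex in $S\cap S'$.*

Indeed, such a vertex has two neighbours in $C$, so by (2) it has a neighbour $y\in C\cap D$. We have $y\notin A^\circ$ since $|L_A|=1$, and $y\notin B^\circ$ since no edge is jumping.

**Claim 3.1.3.** *$S\cap S'$ consists of a single vertex.*

By Claim 3.1.1, $|S\cap S'|\le1$. Suppose that $S\cap S'$ contains no vertex. If it is empty, some corner has two links of size one. If it consists of an edge, all links have size one, and some corner contains no end of this edge. Either way, we may assume that $|L_A|=|L_C|=1$ and, by (1), that the $AC$-corner is empty. If $L_C$ consists of an edge, then the end of this edge in $A^\circ$ lies in neither $C^\circ$ nor $D^\circ$, so it lies in $L_A$. Hence $L_A\cup L_C$ contains a vertex, contrary to (3). ◊

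We may now write $S\cap S'=\{v\}$, $L_C=\{a\}$, $L_D=\{b\}$, $L_A=\{c\}$ and $L_B=\{d\}$. Claim 3.1.2 gives (X2).

For (X1), note that $c$ is an element of $G[A]-v$ while $d$ is not. Moreover $a_A\in C^\circ\cup\{c\}$ and $b_A\in D^\circ\cup\{c\}$. So every $a_A$–$b_A$ path in $G[A]-v$ meets $S'$, and it can do so only in $c$.

For (X3), suppose that $c=a_A$, say. Then $a$ is an edge with no end in the $AC$-corner. By (1), this corner is cut off by $\{c,v\}$, so it is empty. By (3), $c$ is adjacent to $v$. The statements about $d$ follow by symmetry. ∎

## 4. Splitting stars and torsos

A set $\sigma=\{\,s_i=(A_i,B_i):i\in I\,\}\subseteq N$ is a *star* if $s_i<s_j^*$ whenever $i\neq j$. It is *splitting* if for every $r\in N$ there is an $i$ with $r\le s_i$ or $r^*\le s_i$. Until the end of Section 7 we fix a splitting star $\sigma$, which may be empty. Its *bag* is
$$\beta:=V\setminus\bigcup_{i\in I}A_i^\circ .$$
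For $i\ne j$ we have $A_i\cap A_j^\circ=\emptyset$. In particular, $A_i\cap B_i\subseteq\beta$.

The *torso* $\tau$ of $\sigma$, called the compressed torso in [2], is formed as follows. Contract all edges in the separators $S(s_i)$, delete the remaining vertices of the sets $A_i^\circ$, make each contracted separator complete, and suppress parallel edges. By Lemma 2.2(a), a vertex of $A_i^\circ$ is incident with at most one contracted edge. So the contracted edges form stars centred in $\beta$, and single edges between distinct sets $A_i^\circ$. This yields the description that we shall work with:

> Subdivide once each edge of $G$ that joins two distinct sets $A_i^\circ$. In the resulting graph, $A_i^\circ$ has a neighbourhood $\Delta_i$ of size three. The torso $\tau$ arises by deleting all the sets $A_i^\circ$ and turning each $\Delta_i$ into a triangle.

The *expanded torso* $\tau^+$ arises from $G$ by turning the $A_i$-terminals into a triangle and deleting all other vertices of $A_i$, for every $i$. Contracting the edges of the separators $S(s_i)$ in $\tau^+$ gives $\tau$.

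**Lemma 4.1.** *Both $\tau^+$ and $\tau$ are minors of $G$.*

*Proof.* Pick a cycle in $G[A_i]$. If at most two vertices separated it from the $A_i$-terminals in $G[A_i]$, they would separate one of its vertices from $B_i^\circ$ in $G$. So by Menger's theorem, $G[A_i]$ contains three disjoint paths from the cycle to the terminals. Contracting these paths and suitable edges of the cycle yields a triangle on the terminals. Distinct sets $A_i$ meet only in terminals, so we can do this for all $i$ at once. ∎

**Lemma 4.2 (Lifting Lemma).** *For every separation $(C,D)$ of $\tau$ there is a mixed-separation of $G$, of order at most $|C\cap D|$, whose interiors $P$ and $Q$ are contained in no $A_i^\circ$ and satisfy $|P|\ge\min\{2,|C^\circ|\}$ and $|Q|\ge\min\{2,|D^\circ|\}$.*

*Proof.* No triangle $\Delta_i$ meets both $C^\circ$ and $D^\circ$. Let $P$ be the union of $C^\circ\cap\beta$ and all $A_i^\circ$ for which $\Delta_i$ meets $C^\circ$. Let $Q$ be the union of $D^\circ\cap\beta$ and all other $A_i^\circ$.

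If $C^\circ$ contains a subdividing vertex, then $P$ contains two of the sets $A_i^\circ$. Otherwise $C^\circ\subseteq P\cap\beta$. The same holds for $D^\circ$ and $Q$. So $P$ and $Q$ have the stated properties.

The vertices of $G$ outside $P\cup Q$ are those of $C\cap D\cap\beta$. An edge between $P$ and $Q$ has no end in $\beta$. So it joins some $A_i^\circ\subseteq P$ to some $A_j^\circ\subseteq Q$, and its subdividing vertex lies in $\Delta_i\cap\Delta_j\subseteq C\cap D$. Hence $(V\setminus Q,V\setminus P)$ has order at most $|C\cap D|$. ∎

Since $\tau$ equals $G$ or contains a triangle, Lemma 4.2 and Fact 2.1(a) give:

**Corollary 4.3.** *The torso $\tau$ is 3-connected or a $K_3$.* ∎

A tri-separation $s$ *interlaces* $\sigma$ if there is no $i$ with $s\le s_i$ or $s^*\le s_i$. As the $s_i$ are totally nested, this is equivalent to the definition in [2]: for every $i$ we have $s_i<s$ or $s_i<s^*$.

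**Observation 4.4.** *Let $s=(A,B)$ be a tri-separation that interlaces $\sigma$. Then:*

(a) *$s\notin N$;*

(b) *$A\cap B\subseteq\beta$;*

(c) *if $r\in N$ satisfies $r\le s$ or $r\le s^*$, then $r\le s_i$ for some $i$.*

*Proof.* Part (a) holds as $\sigma$ is splitting, and (b) holds as each $A_i^\circ$ lies in $A^\circ$ or in $B^\circ$. If (c) failed, we would have $r^*\le s_i$ for some $i$, and hence $s^*\le s_i$ or $s\le s_i$. ∎

A strong nontrivial tri-separation that interlaces $\sigma$ does so *heavily* if it is half-connected, and *lightly* otherwise.

**Theorem 4.5.**

(i) *If $\sigma$ is interlaced lightly, then $\tau$ is a thickened $K_{3,m}$ or $G=K_{3,m}$.*

(ii) *If $\sigma$ is interlaced heavily, then $\tau$ is a wheel or a $K_3$.*

(iii) *If no strong nontrivial tri-separation interlaces $\sigma$, then $\tau$ is quasi 4-connected, a $K_4$ or a $K_3$.*

## 5. Proof of (i)

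Let $s$ interlace $\sigma$ lightly. By Fact 2.1(b), its separator $U$ consists of three vertices, $G-U$ has at least four components, and each of these has neighbourhood $U$. For the vertex set $K$ of such a component, define $s_K=(A_K,B_K)$ by
$$A_K:=K\cup\{u\in U: u\text{ has at least two neighbours in }K\cup U\},\qquad B_K:=V\setminus K.$$
A vertex of $U\setminus A_K$ sends exactly one edge to $K$, and adjacent vertices of $U$ both lie in $A_K$. So $s_K$ is a strong, half-connected tri-separation. Also $s_K\le s$ or $s_K\le s^*$.

**Lemma 5.1.** *If $|A_K|\ge2$, then $K\subseteq A_i^\circ$ for some $i$.*

*Proof.* By Lemma 2.2(b), $s_K$ is nontrivial. Suppose that it is crossed, and apply the Crossing Lemma (3.1). The $B_K$-terminals are the vertices of $U$, say the centre $v$ and $u,u'$. The other components of $G-U$ provide three internally disjoint $u$–$u'$ paths in $G[B_K]-v$. So $d\in\{u,u'\}$ by (X1), and $d$ is adjacent to $v$ by (X3). But then $d\in A_K\cap B_K$, whereas $d\notin S(s_K)$.

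Hence $s_K\in N$, and Observation 4.4(c) applies. ∎

If $\sigma$ is empty, then $|A_K|=1$ for all $K$. So every $K$ is a singleton and $U$ spans no edge, which means that $G=K_{3,m}$.

Now let $\sigma$ be nonempty. By Lemma 5.1, each $K$ is a singleton or lies in some $A_i^\circ$. The sets $A_i^\circ$ are disjoint, and they avoid $U$ by Observation 4.4(b). So each of them is a union of sets $K$, and $\Delta_i=U$ for all $i$. Thus $\tau$ consists of a triangle on $U$ and the remaining singletons $K$. It is a thickened $K_{3,m}$. ∎

## 6. Proof of (ii)

**Setting 6.1.** The tri-separation $s=(A,B)$ interlaces $\sigma$ heavily. By Observation 4.4(a), it is crossed by a tri-separation $(C,D)$. Let $v,a,b,c,d$ be as in the Crossing Lemma (3.1).

We assume this setting throughout the section. By (X2), the graphs $G[A]-v$ and $G[B]-v$ share no edge, and their common vertices are the vertices among $a,b$.

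### 6.1. The necklace

A *bead* is a block of $G[A]-v$, a block of $G[B]-v$, or an edge among $a,b$ together with its ends. A bead is *bold* if it is 2-connected. All other beads are $K_2$'s.

**Lemma 6.2.** *There are finitely many beads, say $n$, and $n\geq3$. Their union is $G-v$. They can be ordered cyclically so that consecutive beads share exactly one vertex, called a joint, the $n$ joints are distinct, and non-consecutive beads are disjoint. If $n=3$, then at most one bead is bold.*

*Proof.* The graph $H:=G[A]-v$ is connected by Fact 2.1(b). For any vertex $z$ of $H$, the graph $G-v-z$ is connected, so every vertex of $H-z$ is linked in $H-z$ to $a_A$ or $b_A$. Consider the blocks of $H$ that contain an edge of a fixed $a_A$–$b_A$ path. A vertex outside these blocks would be separated from them by a cutvertex $z$, so they are all the blocks of $H$. They form a finite chain, with $a_A$ only in the first block and $b_A$ only in the last. The same holds for $G[B]-v$. The two chains are linked at $a$ and at $b$, and it remains to count the beads.

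If $a$ and $b$ are edges, then $n\ge4$. If both are vertices, then by (X1) neither chain is 2-connected, and by (X2) neither is a $K_2$; so again $n\ge4$. If $a$ is a vertex and $b$ is an edge, say, then $n\ge3$, with equality only if both chains are single blocks. If both these blocks were bold, (X1) would give $c=b_A$ and $d=b_B$, contrary to (X2). ∎

**Lemma 6.3.** *Let $X$ be a bold bead with joints $x$ and $y$. Then $G-v-X$ is connected, and $v$ has neighbours both in $G-v-X$ and in $X-x-y$. Moreover, at least one of the following holds:*

(a) *$v$ is adjacent to both $x$ and $y$;*

(b) *$v$ has two neighbours outside $X$, and $n\ge4$.*

*Proof.* The graph $G-v-X$ arises from a chain of at least two beads by deleting $y$ from the first and $x$ from the last, so it is connected. The two neighbours of $v$ exist because $\{x,y\}$ cuts off neither $G-v-X$ nor $X-x-y$.

If $n=3$, then $G-v-X$ is a single vertex by Lemma 6.2. So it suffices to derive (a) under the assumption that $v$ has only one neighbour outside $X$. Say $X\subseteq G[A]$.

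As $v$ has two neighbours in $B$, it has one in $V(X)\cap B\subseteq\{a,b\}$, and this is a joint of $X$. Next, $X-c$ is connected and avoids $S(C,D)$, so $X$ meets one of $C,D$ in at most the vertex $c$. As $v$ has two neighbours in that side, $c$ is a neighbour of $v$ in $X$. Since $X$ is 2-connected, (X1) implies that $c$ is a joint of $X$. As $c\notin\{a,b\}$, we have (a). ∎

### 6.2. Cutting off a bold bead

For a bold bead $X$, define $s_X=(A_X,B_X)$ as follows. This is the *pseudo-reduction* of [2].

- $A_X$ consists of $V(X)$, together with $v$ if $v$ has at least two neighbours in $X$.
- $B_X$ consists of $V\setminus V(X)$, together with each joint of $X$ that has at least two neighbours outside $X$.

Each joint of $X$ has a neighbour in $G-v-X$. Hence *a joint of $X$ that is adjacent to $v$ lies in $B_X$*.

**Lemma 6.4.** *The pair $s_X$ is a strong, half-connected, nontrivial tri-separation, and $s_X\le s$ or $s_X\le s^*$.*

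*Proof.* For each joint of $X$, the separator contains either that joint or the unique edge leaving $X$ there. It also contains either $v$ or the unique edge from $v$ to $X$, which by Lemma 6.3 does not end in a joint. It contains nothing else, so $s_X$ has order three.

A joint in the separator has two neighbours in $X$ and two outside $X$. If $v$ is in the separator, it has two neighbours in $X$, and two in $B_X$ by Lemma 6.3. It has degree at least four since $s$ is strong. So $s_X$ is a strong tri-separation. It is nontrivial by Lemma 2.2(b), and $G[B_X^\circ]$ is connected by Lemma 6.3.

Say $X\subseteq G[A]$; then $A_X\subseteq A$. A vertex of $X$ that lies in $B$ is one of $a,b$, and hence a joint. It has two neighbours in $B$, and by (X2) neither is in $X$. So it lies in $B_X$. Thus $A_X^\circ\subseteq A^\circ$, and $s_X\le s$. ∎

**Lemma 6.5.** *The tri-separation $s_X$ is totally nested.*

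*Proof.* Let $x$ and $y$ be the joints of $X$. Suppose that $s_X$ is crossed. The Crossing Lemma (3.1), applied to $s_X$, provides a centre and two elements $c',d'\notin S(s_X)$ in the roles of $c,d$. In this proof, (X1)–(X3) refer to that application.

**Case 1: the centre is $v$.** Then $G[A_X]-v=X$, and the other two $A_X$-terminals are $x$ and $y$. As $X$ is 2-connected, (X1) gives $c'\in\{x,y\}$. By (X3), $c'$ is adjacent to $v$. So $c'\in S(s_X)$, a contradiction.

**Case 2: the centre is a joint, say $x$.** If Lemma 6.3(a) held, then $y$ and $v$ would be adjacent vertices of $S(s_X)$, contrary to (X2). So $n\ge4$, and $v$ has two neighbours outside $X$. Number the beads cyclically as $X=X_0,X_1,\dots,X_{n-1}$, with $y\in X_1$ and $x\in X_{n-1}$.

The $B_X$-terminals are $x$, $v$ and a vertex $y'$. Here $y'=y$ if $y\in B_X$. Otherwise $X_1$ is a single edge $yy'$, and $y'$ is the only neighbour of $y$ outside $X$. By (X1), $d'$ lies on every $y'$–$v$ path in $F:=G[B_X]-x$.

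If $v\notin S(s_X)$, then $v$ is not adjacent to $x$. If $y'\notin S(s_X)$, then $y'$ is the joint of $X_1$ and $X_2$, which is not adjacent to $x$ as $n\ge4$. So $d'\notin\{v,y'\}$ by (X3). Hence $y'$ and $v$ lie in distinct components $Y$ and $Z$ of $F-d'$, respectively.

The set $Z-v$ is nonempty, because $v$ has two neighbours outside $X$. The set $Y-y$ is nonempty, because either $y'\ne y$ or $y$ has two neighbours outside $X$. Both sets lie in $G-v-X$. In $G$,
$$\{x,y,d'\}\text{ cuts off }Y-y,\qquad\text{and}\qquad\{x,v,d'\}\text{ cuts off }Z-v.$$
For the second statement, note that either $y\in Y$, or the only neighbour of $y$ outside $X$ is $y'\in Y$.

By Fact 2.1(a), $x$ has a neighbour in each of $Y-y$ and $Z-v$. Both neighbours lie in $X_{n-1}-x$, which is a connected subgraph of $F$. Therefore *$d'$ is an element of $X_{n-1}$*.

Now let $z$ be the joint of $X_2$ and $X_3$, and put $W:=(X_1\cup X_2)-y-z$. This is a connected subgraph of $F$, and it is disjoint from $X_{n-1}$ as $n\geq4$. It contains the neighbours of $y$ in $X_1$. It also contains a neighbour of $v$, since $\{y,z\}$ cannot cut it off. So $F$ contains a $y'$–$v$ path that avoids $X_{n-1}$, and hence avoids $d'$. This is a contradiction. ∎

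### 6.3. Counting degrees

*Proof of Theorem 4.5(ii).* By Lemmas 6.4 and 6.5 and Observation 4.4(c), for each bold bead $X$ there is an index $i$ with $s_X\le s_i$. Thus

$$V(X)\subseteq A_i,\text{ and the vertices of }X\text{ other than its joints lie in }A_i^\circ.\tag{$*$}$$

We have $v\in\beta$ by Observation 4.4(b). We claim that $v\in\Delta_i$ for every $i$. Pick $u\in A_i^\circ$. If $u$ lies in a bold bead $X$, then $(*)$ holds for $X$ with this index $i$, because no other $A_j$ contains $u$. So $A_i^\circ$ contains a neighbour of $v$ by Lemma 6.3. Otherwise $u$ has degree two in $G-v$, so $u$ itself is adjacent to $v$. This proves the claim. Let $e_i$ be the edge $\Delta_i-v$ of $\tau-v$.

Next we show that every vertex $u$ of $\tau-v$ has degree at most two in $\tau-v$. A subdividing vertex is incident with just two edges $e_i$. So let $u\in\beta$; by $(*)$, it is a joint. Each edge $uu'$ of $G-v$ *determines* an edge of $\tau-v$ at $u$: itself if $u'\in\beta$, and $e_i$ if $u'\in A_i^\circ$. Every edge of $\tau-v$ at $u$ arises in this way.

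If $uu'$ lies in a bold bead $X\subseteq G[A_i]$, then it determines $e_i$, since $A_i\cap\beta\subseteq\Delta_i$. So in each of the two beads containing $u$, all edges at $u$ determine the same edge. Hence $u$ has degree at most two.

If $\tau\ne K_3$, then $\tau$ is 3-connected by Corollary 4.3. So $\tau-v$ is 2-connected with maximum degree two, and hence is a cycle. All its vertices are adjacent to $v$, as they have degree at least three in $\tau$. Thus $\tau$ is a wheel. ∎

## 7. Proof of (iii)

Suppose that $\tau$ is neither quasi 4-connected nor a $K_4$ or $K_3$. By Corollary 4.3, it has a 3-separation whose interiors both have at least two vertices. The Lifting Lemma (4.2) yields a mixed 3-separation of $G$ whose interiors $P,Q$ have at least two vertices each and are contained in no $A_i^\circ$.

Among all mixed 3-separations $(A,B)$ of $G$ with $P\subseteq A^\circ$ and $Q\subseteq B^\circ$, choose one with $|A\cap B|$ minimum. Every $u\in A\cap B$ has a neighbour in $B^\circ$. If it had only one, then $(A,B\setminus\{u\})$ would be a better choice. So $u$ has at least two neighbours in $B^\circ$, and likewise in $A^\circ$.

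Hence $(A,B)$ is a strong tri-separation, and it is nontrivial by Lemma 2.2(b). It interlaces $\sigma$, because neither $A^\circ$ nor $B^\circ$ is contained in any $A_i^\circ$. This contradicts the assumption of (iii). ∎

## 8. Mixed-tree-decompositions and the proof of Theorem 1

A *mixed-tree-decomposition* of $G$ is a tree $T$ with *bags* $V_t\subseteq V$ such that, for each vertex of $G$, the nodes whose bags contain it form a nonempty subtree. An oriented edge of $T$ *induces* the pair $(A,B)$, where $A$ is the union of the bags on the side of its tail and $B$ is the union of those on the side of its head. The set $N$ *determines* the decomposition if this gives a bijection from the oriented edges of $T$ to $N$.

For infinite graphs, the existence of such a decomposition requires a finiteness property.

**Lemma 8.1.** *For any vertices $x,y$, only finitely many $(A,B)\in N$ satisfy $x\in A^\circ$ and $y\in B^\circ$.*

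*Proof.* Every $(A,B)\in N$ is half-connected. Otherwise its separator $U$ consists of vertices, and we pick components $K$ of $G[A^\circ]$ and $K'$ of $G[B^\circ]$. Then $(U\cup K\cup K',\,V\setminus(K\cup K'))$ is a tri-separation by Fact 2.1(b). It crosses $(A,B)$, as all four corners are nonempty.

Fix three internally disjoint $x$–$y$ paths. Each separator $S$ in question consists of one element from each path, so there are finitely many. Each belongs to at most two of the $(A,B)$ in question, since $A^\circ$ is the component of $x$ in $G-S$ or $B^\circ$ is the component of $y$. ∎

**Theorem 8.2** (Dunwoody [5, Theorem 2.1]). *Let $E$ be a nonempty partially ordered set with an order-reversing involution $e\mapsto e^*$. Suppose that for all $e,f\in E$:*

- *$e$ is comparable with $f$ or with $f^*$;*
- *we do not have both $e\le f$ and $e\le f^*$;*
- *only finitely many $g$ satisfy $e\le g\le f$.*

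*Then $E$ can be identified with the set of oriented edges of a tree so that the involution reverses edges, and $e\le f$ if and only if some directed path starts with $e$ and ends with $f$.*

*Proof of Theorem 1.* If $N=\emptyset$, let $T$ have a single node. Otherwise Theorem 8.2 applies to $N$: the second condition holds because interiors are nonempty, and the third holds by Lemma 8.1. Let $T$ be the resulting tree. For a node $t$, the edges with head $t$ form a splitting star $\sigma_t$. Let $V_t$ be its bag.

Let $(A,B)\in N$. If $t$ is on the head side of $(A,B)$, then $(A,B)$ is less than or equal to an element of $\sigma_t$, so $V_t\subseteq B$. It follows that $V_{t'}\cap V_{t''}\subseteq V_t$ whenever $t$ lies between $t'$ and $t''$, as each edge in $\sigma_t$ has $t'$ or $t''$ on its head side.

Given a vertex $x$, start at any node and walk as follows. If the current bag $V_t$ does not contain $x$, move to the tail of the unique edge $(A',B')\in\sigma_t$ with $x\in (A')^\circ$. The edges used form a strictly decreasing sequence in $N$, so by Lemma 8.1 the walk stops, at a bag containing $x$. If $x\in B$ and we start at the head of $(A,B)$, then the walk never traverses this edge.

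So we have a mixed-tree-decomposition in which every oriented edge induces the element of $N$ with which it is identified. It is unique up to isomorphism: in any decomposition determined by $N$, the bijection is an order isomorphism, which fixes the tree, and $V_t$ is the intersection of the sets $B$ over the pairs $(A,B)$ induced by the edges with head $t$.

By definition, the torsos of the decomposition are the torsos of the stars $\sigma_t$. They are minors of $G$ by Lemma 4.1. Since $K_4$ is a wheel and $K_3$ is a thickened $K_{3,0}$, Theorem 4.5 completes the proof. ∎

## 9. Concluding remarks

The refinement of Theorem 1 in [2] differs from Theorem 4.5 and Lemma 4.1 in two respects. It also describes the expanded torso in case (ii), and it does not list $K_3$ in that case. We address both points.

A *generalised wheel* is a graph of minimum degree at least three that arises from a cycle $O$ and a vertex $v$ as follows. Join $v$ to some vertices of $O$, and for some edges $xy$ of $O$ add one new vertex adjacent to $x$, $y$ and $v$.

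**Proposition 9.1.** *In Setting 6.1, $\tau^+$ is a generalised wheel.*

*Proof.* We saw that $v\in\Delta_i$ for all $i$. So $S(s_i)$ contains either $v$ or a unique edge at $v$. Let $v_i$ be the corresponding $A_i$-terminal, and let $f_i$ be the edge of $\tau^+$ joining the other two. If $v_i\ne v$, then its neighbours in $\tau^+$ are $v$ and the ends of $f_i$. Let $O$ arise from $\tau^+$ by deleting $v$ and all $v_i$.

The graph $O$ has maximum degree at most two. Indeed, a vertex of $O$ in $A_i^\circ$ is incident only with $f_i$ and one edge of $S(s_i)$. For a vertex in $\beta$ the count of Section 6.3 applies, where now an edge of $G-v$ determines $f_i$ if it lies in $G[A_i]$, and itself if it lies in no $G[A_i]$.

The tri-separation $(C,D)$ interlaces $\sigma$, as otherwise it would be nested with $s$. So the vertices among $a,b,c,d$ lie in $\beta$, and the edges among them avoid $v$ and lie in no $G[A_i]$. Hence all four are elements of $O$, and $O$ has at least three vertices.

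Every separation of $\tau^+$ extends to one of $G$ with the same separator: add each $A_i$ to a side containing its three terminals. So $\tau^+$ is 3-connected. Then $O$ is 2-connected, since a path in $\tau^+-v$ through $v_i$ can use $f_i$ instead. Thus $O$ is a cycle.

Finally, the edges $f_i$ are distinct. If $f_i=f_j$ with $i\neq j$, then an end $u$ of this edge lies in $\beta$ and has neighbours in $A_i^\circ$ and $A_j^\circ$. By $(*)$ these lie in different beads. So both beads at $u$ determine $f_i$, and $u$ has degree one in $O$, which is impossible. ∎

**Example 9.2.** The outcome $K_3$ is needed in Theorem 4.5(ii). Let $G$ consist of a $K_4$ on $A=\{u,v,x,y\}$, a triangle on $R=\{v',x',y'\}$, and the edges $vv',xx',yy'$. By the Crossing Lemma (3.1), both $s_1=(A,V\setminus\{u\})$ and $s_2=(R,A)$ lie in $N$.

Up to inversion, the tri-separations that interlace the star $\{s_1,s_2\}$ are the three pairs $(A,R\cup W)$ with $W\subseteq\{v,x,y\}$ and $|W|=2$. They are strong, half-connected and nontrivial, and they cross each other. So the star is splitting and heavily interlaced, yet its torso is the triangle $vxy$. This does not affect Theorem 1, where $K_3$ appears as a thickened $K_{3,0}$.
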